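\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbf C}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\gL}{\Lambda}\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\dto}{\dashrightarrow}\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
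\numberwithin{equation}{section}

\title{The Kodaira problem for torus fibrations: dynamics and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold bimeromorphic to a finite quotient of a torus fibration over a projective variety. Such a manifold need not deform to a projective one. We prove that $X$ has arbitrarily small deformations carrying a bimeromorphic self-map which is ergodic on the general fiber of the algebraic reduction. We also prove that a modification of $X$ is a submanifold of a compact K\"ahler manifold with an algebraic approximation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Kodaira problem}

A deformation of a compact K\"ahler manifold is an \emph{algebraic approximation} if its projective members are dense near the central one. Kodaira constructed such deformations for all K\"ahler surfaces \cite{Ko}, and Lin did so for threefolds \cite{L3}. Voisin showed that they may fail to exist from dimension four on \cite{V1}.

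In arbitrary dimension, most positive results concern a preferred bimeromorphic model. They cover smooth families of tori over a projective base \cite{CCE,Cl}, varieties with trivial canonical class \cite{BGL} and, by recent work of Hacon and Wang, all minimal models \cite{HW}. They do not describe what happens on the other models, and Voisin's first examples are blow-ups of tori. For arbitrary models, Lin treated elliptic fibrations over a projective variety \cite{L1}, following \cite{CHL}, and fibrations in abelian varieties over a curve \cite{L2}.

This text studies a class which contains both these fibrations and the counterexamples of \cite{V1}.

\begin{Def}
A compact K\"ahler manifold $X$ is \emph{of torus type} if it is bimeromorphic to $\tX/G$, where $G$ is a finite group and $\tX\to B$ is a $G$-equivariant fibration from a compact K\"ahler manifold to a projective variety whose general fiber is a complex torus.
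\end{Def}

There is no condition on the singular fibers or on the model $X$. The tori need not be algebraic, and $G$ need not act faithfully on $B$. Manifolds of algebraic codimension one are of torus type, and so are manifolds of maximal Albanese dimension \cite{Ka}. We prove two substitutes for algebraic approximation which hold in the whole class. The first says that, after a small deformation, all remaining non-algebraicity is accounted for by a dynamical system.

\begin{thm}\label{thmA}
Every compact K\"ahler manifold $X$ of torus type has a deformation over a smooth base whose members $X_t$ satisfy the following for a dense set of $t$. There is a bimeromorphic self-map $\varphi$ of $X_t$ which preserves the general fiber $\Phi$ of the algebraic reduction. The pair $(\Phi,\varphi)$ is bimeromorphic to a finite quotient of a pair $(T,\gamma)$, where $T$ is a complex torus and $\gamma$ is an automorphism of $T$ none of whose eigenvalues is a root of unity.
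\end{thm}

Such a $\gamma$ is ergodic, so the general fibers of the algebraic reduction of $X_t$ are orbit closures of $\varphi$. The manifold $X_t$ is projective exactly when $T$ is a point. Otherwise $\gamma$ has an eigenvalue of modulus greater than one, by Kronecker's theorem. The product formula for dynamical degrees \cite{DNT} then gives the following.

\begin{cor}\label{corA}
If a compact K\"ahler manifold of torus type has no algebraic approximation, then it has arbitrarily small deformations carrying a bimeromorphic self-map with first dynamical degree greater than one.
\end{cor}

Voisin's example is built from a torus with an action of a number field, and there the self-map comes from a unit of that field.

The torus $T$ has algebraic dimension zero. It is a subtorus of a fiber of the deformed fibration, and our deformation does not change fibers which are abelian varieties. Thus the proof also gives an algebraic approximation whenever the general fiber of $\tX\to B$ is an abelian variety. This contains the main theorem of \cite{L1}; compare \cite[Question 1.1]{L2}.

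The second result says that the obstruction disappears in a larger ambient manifold.

\begin{thm}\label{thmB}
Let $X$ be a compact K\"ahler manifold of torus type. There exist a compact K\"ahler manifold $X^+$ with an algebraic approximation, a submanifold $X'\subset X^+$, and a bimeromorphic morphism $X'\to X$. One can take $X'$ to be a connected component of the fixed locus of an automorphism of $X^+$ of order at most two.
\end{thm}

\begin{rem}
These theorems do not cover all compact K\"ahler manifolds. We do not treat non-algebraic irreducible symplectic factors, nor the uniruled examples of \cite{V2}. Oguiso's counterexamples \cite{Og} are built from K3 automorphisms of positive entropy. This suggests that Corollary~\ref{corA} may hold for all non-uniruled manifolds, which we leave open.
\end{rem}

\subsection{Regluing along flat vector fields}

The tautological families of \cite{Ko,Cl,CHL,L1} cut a fibration along an open cover of its base and reglue the pieces by translations. This preserves the fibers, and a translation of a whole fiber rarely lifts to a blow-up. We cut along an open cover of the total space instead, and reglue by the vector fields coming from the homology of the fibers. This can change the fibers as well as the torsor. It deforms a given modification as soon as the vector fields preserve the ideal which is blown up.

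\subsection{Hodge theory and the end of the proofs}

To a suitable model $R$ of the fibration we attach a rational Hodge structure $V$, recording both the fibers and the torsor. Let $N$ be the subgroup of its Hodge group which acts trivially on all polarizable representations. The main step is Proposition~\ref{pro-main}: the deformations of $R$ in the directions of $N$ preserve every coherent ideal.

Its proof has two parts. An algebraic argument on jets shows that a primary ideal is invariant along the fibers of the algebraic reduction of its support. Deligne's splitting of mixed Hodge structures then produces one cocycle adapted to all primary components at once.

For Theorem~\ref{thmA} we move $V$ until $N$ becomes a torus whose integral points are Zariski dense, and take $\gamma$ among these points. For Theorem~\ref{thmB} we add a partially conjugated copy of the non-algebraic part of the fiber. This construction is related to the quaternionic double of \cite{Ro} and to Deligne's twists by CM types \cite{D2}.

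Section~\ref{sec-prelim} collects general tools. Section~\ref{sec-model} constructs the models and their tautological families. Section~\ref{sec-hodge} proves Proposition~\ref{pro-main}, and Section~\ref{sec-proofs} proves the two theorems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Regluing}

Let $R$ be a compact complex space, and let $\fk$ be a sheaf of complex vector spaces acting on $R$ by commuting holomorphic vector fields. Consider a linear map from a finite-dimensional vector space to $H^1(R,\fk)$. Represent it by \v Cech cocycles $v_{\alpha\beta}(t)$ on a finite cover, linear in $t$. For small $t$, their time-one flows satisfy the cocycle condition on a slightly smaller cover. Gluing by these flows gives a locally trivial deformation $R_t$, which we call the \emph{regluing}. Its germ is independent of the cocycles. If a finite group acts on $(R,\fk)$ and fixes the classes, then averaging the cocycles makes the regluing equivariant.

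\begin{lem}\label{lem-lift}
A local holomorphic vector field on a reduced complex space lifts to
\begin{enumerate}[label=\roman*)]
\item the blow-up of an ideal which it preserves;
\item the normalization of a finite cover which is \'etale outside a nowhere dense analytic subset which it preserves;
\item the functorial resolution.
\end{enumerate}
Vector fields descend along proper bimeromorphic morphisms onto normal spaces.
\end{lem}

\begin{proof}
In each case the flow lifts for small times. In ii) it lifts to the \'etale part by path lifting, and extends by finiteness and normality. The last assertion is Hartogs' theorem.
\end{proof}

\subsection{Variations of Hodge structure}

A \emph{torus variation} is an integral variation of Hodge structure of type $\{(-1,0),(0,-1)\}$ which has a flat \emph{real} polarization. We denote it by its rational local system $\gL$. For a rational Hodge structure or variation, ``polarizable'' always means polarizable over $\bQ$. We use the following results.

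\smallskip
\noindent\textbf{(H1)} \cite{Sc,D3,Zu,Sa}. Let $B$ be a projective manifold and $j:B^\circ\hookrightarrow B$ the complement of a simple normal crossing divisor. A torus variation $\gL$ on $B^\circ$ is semisimple, its local monodromies are quasi-unipotent, and its flat endomorphisms form a Hodge structure. Suppose that the local monodromies are unipotent, and let $\fa$ be the quotient of the canonical extension by $F^0$. Then $K=H^1(B,j_*\gL)$ is a pure Hodge structure of weight $0$, polarizable if $\gL$ is, and
\[
F^0K_\bC=\ker\big(K_\bC\to H^1(B,\fa)\big).
\]

\noindent\textbf{(H2)} \cite{Sa}. Call \emph{Hodge sheaf} a complex of real mixed Hodge modules on an algebraic variety whose underlying constructible complex is a sheaf. Hodge sheaves form an abelian category, stable under inverse images and underived direct images. It contains the admissible variations of mixed Hodge structure, and each of its objects is such a variation on a dense Zariski open set. Stalks and cohomology groups carry functorial mixed Hodge structures. If a variation on $B^\circ$ has weights $\le-1$, then so do the stalks of its direct image by $j$. Finally, let $\mathcal F$ be a Hodge sheaf and $\fh$ a real Hodge structure. Every morphism $\fh\to H^1(\mathcal F)$ is the connecting map of an extension of the constant Hodge sheaf $\fh$ by $\mathcal F$.

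\smallskip
We also use the global invariant cycle theorem and the weight arguments of \cite{D1}, in their versions for compact K\"ahler manifolds and their subspaces \cite{F2}.

\subsection{The non-polarizable part of a Hodge group}

Let $V$ be a direct sum of pure rational Hodge structures, and let $h:U(1)\to GL(V_\bR)$ be its Hodge circle. The Hodge group $M$ is the smallest $\bQ$-subgroup through which $h$ factors. It is connected, but need not be reductive. A representation of $M$ is polarizable if and only if its image is reductive and conjugation by $h(i)$ is a Cartan involution of that image \cite[1.1]{D2}. This condition is invariant under isogeny.

Let $N\subset M$ be the intersection of the kernels of the polarizable representations. It is a connected normal subgroup containing the unipotent radical, and all representations of $M/N$ are polarizable.

\begin{lem}\label{lem-goursat}
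If $\Pi$ is polarizable, then the Hodge group of $V\oplus\Pi$ contains $N\times1$.
\end{lem}

\begin{proof}
Let $N_\Pi\times 1$ be its intersection with $M\times1$. By Goursat's lemma, $M/N_\Pi$ is a quotient of the Hodge group of $\Pi$. Hence $N\subset N_\Pi$.
\end{proof}

In particular, let $\Pi_0$ and $\Pi_1$ be polarizable. Then $N$ acts on every Hodge subquotient of $\Pi_0\oplus(\Pi_1\otimes V)$ through its action on $V$. Morphisms between Hodge structures of this form are $N$-equivariant, and $N$ acts trivially on the polarizable ones.

We say that $h$ is \emph{of unit type} if $M$ is reductive and $N$ is a central torus in which arithmetic subgroups are Zariski dense. The next proof adapts the usual argument for the density of CM points.

\begin{lem}\label{lem-unit}
For a dense set of $m\in N(\bR)$, the Hodge structure $h'=m^{-1}hm$ is of unit type. Its group $N'$ is contained in $N$.
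\end{lem}

\begin{proof}
Start with any $N(\bR)$-conjugate of $h$. Its image lies in a real Levi subgroup of $M$. Levi subgroups are conjugate under the unipotent radical $U\subset N$, and $U(\bQ)$ is dense in $U(\bR)$. After a small conjugation, the image therefore lies in a rational Levi subgroup $M_0$. It centralizes a maximal real torus of the connected normal subgroup $N\cap M_0$. After a further small conjugation in $N\cap M_0$, this torus is a $\bQ$-torus $T_0$.

Let $h'$ be the result and $M'$ its Hodge group. Since $h'\equiv h$ modulo $N$, the group $M'$ surjects onto $M/N$, and $N'\subset M'\cap N$. The group $M'$ centralizes $T_0$, so $M'\cap N$ lies in $T_0$ and is central in $M'$. Thus $M'$ is reductive, and it has the same adjoint group as $M/N$.

A Hodge group has no non-trivial rational character. Hence the connected center $Z$ of $M'$ is $\bQ$-anisotropic, and $Z(\bR)/Z(\bZ)$ is compact. Let $Z_1$ be the identity component of the Zariski closure of $Z(\bZ)$. Then $M'/Z_1$ has compact center, and $h'(i)$ induces a Cartan involution of it. So $N'\subset Z_1$. Conversely, $Z(\bR)$ has compact image in any polarizable representation, so $Z(\bZ)$ has finite image there. Hence $Z_1\subset N'$.
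\end{proof}

\begin{lem}\label{lem-double}
Suppose that $h$ is of unit type. Let $H\subset V$ be a Hodge substructure of type $\{(-1,0),(0,-1)\}$ with $H^N=0$, and let $J=h(i)|_H$. Let $\bF\subset\End(H)$ be the algebra generated by $\Lie N$, which is a product of number fields. Then there is an idempotent $\iota\in\bF_\bR$ such that $\iota J\in\bF_\bR$ and the complex structure
\[
(1-\iota)J\otimes1+\iota\otimes i
\]
on $(H\otimes_\bQ\bQ(i))_\bR$ is polarizable.
\end{lem}

\begin{proof}
For $\sigma:\bF\to\bC$, let $H_\sigma\subset H_\bC$ be the eigenspace and put $d_\sigma=\dim H_\sigma^{-1,0}$. Let $\Gamma$ be the group of automorphisms of $\bC$ fixing all CM fields. Define $\iota$ as the sum of the idempotents of those $\sigma$ for which $d$ is not constant on $\Gamma\sigma$. This set is stable under complex conjugation, so $\iota$ is real.

As for every polarizable Hodge structure, the conjugacy class of the cocharacter $h_\bC$ in $M/N$ is fixed by $\Gamma$. Indeed, complex conjugation acts on the based root datum by the opposition involution, which is central. So for $\rho\in\Gamma$, the cocharacter $\rho(h_\bC)$ is conjugate to $h_\bC\nu$ for some cocharacter $\nu$ of $N$. Both $h_\bC$ and $\rho(h_\bC)$ have weights in $\{\pm1\}$ on $H_\sigma$, where $\nu$ acts by scalars. If $H_\sigma$ contains both Hodge types, then $\nu$ is trivial on it and $d_{\rho^{-1}\sigma}=d_\sigma$. Hence each $H_\sigma\subset\iota H_\bC$ has a single Hodge type. This means that $\iota J\in\bF_\bR$.

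The new complex structure commutes with $\bF'=\bF\otimes\bQ(i)$. It suffices to polarize the adjoint representation and the determinant of $H\otimes\bQ(i)$ over $\bF'$, since their sum has finite kernel. The adjoint representation is $\End_\bF(H)\otimes\bQ(i)$ with its old Hodge structure, on which $N$ acts trivially. The determinant has rank one over $\bF'$. Its Hodge type at an embedding $(\sigma,\pm i)$ is determined by $d_\sigma$ outside $\iota$, and by the sign on $\iota$. These types are $\Gamma$-invariant, so they are induced from CM subfields, and the determinant is polarizable.
\end{proof}

\section{Standard models and tautological families}\label{sec-model}

\subsection{Standard models}

Let $B$ be a projective manifold, $\Delta\subset B$ a simple normal crossing divisor, and $B^\circ=B\setminus\Delta$. Consider the following data.
\begin{enumerate}[label=\roman*)]
\item A semi-abelian scheme $\cG_1\to B$, abelian over $B^\circ$, with first homology $\gL_1$. It acts with affine stabilizers on a flat projective family $W\to B$ with reduced fibers, and $W\simeq\cG_1$ over $B^\circ$.
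\item A torus variation $\gL_2$ on all of $B$, with associated family of tori $\cG_2\to B$.
\end{enumerate}
Put $\gL=\gL_1\oplus\gL_2$, $L=j_*\gL=L_1\oplus\gL_2$ and $K=H^1(B,L)$. The family of groups $\cG=\cG_1\times_B\cG_2$ is $\fa/L_\bZ$, where $\fa=\fa_1\oplus\fa_2$ is as in (H1). As a mixed Hodge structure, $L_b$ is $H_1(\cG_b,\bQ)$; see \cite{FC} and \cite[III, \S10]{D1}.

Given $\tau\in K_\bC$, choose a cocycle $(\tau_{ij})$ representing it, and glue the pieces of $W\times_B\cG_2$ by the translations $\exp\tau_{ij}$. The resulting space $R^\tau$ depends only on the image of $\tau$ in $H^1(B,\fa)$, hence only on $\tau$ modulo $F^0K_\bC$.

\begin{Def}
A \emph{standard model} is a fibration $f:R=R^\tau\to B$ with $\tau\in K_\bR$.
\end{Def}

The group $\cG$ acts on $R$, so the sheaf $f^{-1}L_\bC$ acts by commuting vertical vector fields. Writing $\tau=(\tau_1,\tau_2)$, we have $R=W^{\tau_1}\times_B\cG_2^{\tau_2}$. The manifold $\cG_2^{\tau_2}$ is K\"ahler: add a K\"ahler form of $B$ to the flat polarization.

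If $\tau$ is rational, then multiplication by a sufficiently divisible integer defines a generically finite meromorphic map
\begin{equation}\label{eq-mult}
R^\tau\dto W\times_B\cG_2.
\end{equation}

\begin{pro}\label{pro-model}
Let $X$ be of torus type. There exist
\begin{itemize}
\item a finite group $G$ acting on a standard model $R$, compatibly with $\cG$ and fixing $\tau$;
\item a compact K\"ahler manifold $\tX$ with a faithful $G$-action and a bimeromorphic morphism $\tX/G\to X$;
\item an equivariant morphism $\pi:\tX\to R$, generically finite onto its image $S_0$.
\end{itemize}
Over $B^\circ$, the variety $S_0$ is a torsor under the subtori defined by a subvariation $\gL^X\subset\gL$, and the finite part of the Stein factorization of $\tX\to S_0$ is \'etale.
\end{pro}

\begin{proof}
Start with $\tX\to B$ as in the definition of torus type, with $G$ acting faithfully. We may replace $B$ by a modification or by a generically finite Galois cover, enlarging $G$ and taking an equivariant K\"ahler resolution of the pullback. So assume that the fibration is smooth outside a simple normal crossing divisor, and that its homology $\gL$ has unipotent local monodromies.

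Let $\gL_2$ be the sum of the isotypic components of $\gL$ without local monodromy, and let $\gL_1$ be the sum of the others. Both are subvariations, and $\gL_2$ extends to $B$. No irreducible complex summand of $\gL_1$ is unitary, so each contains both Hodge types. By \cite[1.13]{D3}, $\End(\gL_1)$ is then of type $(0,0)$. Thus all flat alternating forms on $\gL_1$ are of type $(1,1)$. Approximating the real polarization by a rational form shows that $\gL_1$ is polarizable.

\smallskip
\noindent\textbf{Step 1:} \emph{The factor $\gL_2$.}
Restriction to a general fiber gives an exact sequence of Hodge structures
\[
0\to H^1(B,\gL_2)\to H^1(\tX,\gL_2)\to\Hom(\gL,\gL_2)\to0.
\]
Exactness in the middle holds because the kernel of $\pi_1(\tX)\to\pi_1(B)$ is generated by torsion elements modulo the fundamental group of the fiber. For surjectivity, apply the invariant cycle theorem in degree two to $\tX\times_B\cG_2^\vee\to B$. Then take the part on which multiplication by $2$ in $\cG_2^\vee$ has eigenvalue $2$. (A similar class is used in \cite{JL}.)

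Lift the projection $\gL\to\gL_2$ to a rational class and to a real class of type $(0,0)$. After scaling, the first lift is integral, and the second differs from it by some $\tau_2\in H^1(B,\gL_{2,\bR})$. Local primitives of the harmonic form representing the second lift are holomorphic modulo $F^0$. They define a holomorphic map $\tX\to\cG_2^{\tau_2}$.

\smallskip
\noindent\textbf{Step 2:} \emph{The factor $\gL_1$.}
By the compactness of the components of the cycle space \cite{F1}, the cosets of the subtori defined by $\gL_2$ are the general fibers of a meromorphic map $\tX\dto X_1$ over $B$. We may assume that $X_1$ is a K\"ahler manifold and that $f_1:X_1\to B$ is smooth over $B^\circ$.

After a base change, the relative $\mathrm{Pic}^0$ over $B^\circ$ has an isogeny to a principally polarized abelian scheme. After a further base change, this scheme extends to a pair $(\cG_1,W)$ as in i), by the properness of the moduli of stable semiabelic pairs \cite{Al}.

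Choose $\alpha\in H^2(X_1,\bZ)$ restricting to a polarization of the general fiber, and let $\sigma$ be its $(2,0)$-part. The sheaves $R^kf_{1*}\omega_{X_1}$ are locally free \cite{Ta}, so by duality $R^2f_{1*}\cO_{X_1}$ is locally free. The section of it defined by $\bar\sigma$ vanishes generically, hence everywhere. So $\sigma$ vanishes on a resolution of each fiber of $f_1$. By weights its class vanishes on the fiber itself. Therefore $\sigma+\bar\sigma=d\beta_i$ over the members $U_i$ of an open cover of $B$, with $\beta_i$ real.

Take a Hermitian line bundle with a connection whose Chern form is the harmonic representative of $\alpha$. Correcting the connection by $\beta_i$ gives a holomorphic line bundle $\mathcal L_i$ over $U_i$. The quotient of $\mathcal L_i$ and $\mathcal L_j$ is the flat bundle defined by the closed real form $\beta_i-\beta_j$.

For $x$ in a smooth fiber, let $s_x$ be the inversion centered at $x$. Consider the map
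\[
x\mapsto\mathcal L_i\otimes s_x^*\mathcal L_i^{-1}\in\mathrm{Pic}^0.
\]
It is a translate of an isogeny on each smooth fiber. The bundle $\mathcal L_i$ is ample on these fibers, so locally over $B$ the family is bimeromorphic to a projective one, for which the map is algebraic. It thus gives a meromorphic map to $W$. Two of these maps differ by the exponential of a real flat section, and these sections form a cocycle $\tau_1$. We obtain $X_1\dto W^{\tau_1}$.

\smallskip
\noindent\textbf{Step 3:} \emph{Equivariance.}
We now have a meromorphic map from $\tX$ to a standard model, which is a translate of an isogeny on the fibers over $B^\circ$. Let $R$ be the fiber product of the transforms of this model by all elements of $G$. It is a standard model on which $G$ acts by permuting the factors. Finally, resolve equivariantly the maps from $\tX$ to $R$ and to $X$.
\end{proof}

\subsection{The Hodge structure of a standard model}

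Let $R=R^\tau$ be a standard model and fix $o\in B$. Put $\hat K=K\oplus\bQ e$, where $e$ is a formal symbol. Extend the Hodge structure of $K$ to $\hat K$ by declaring the real vector
\[
\eps=e+\tau
\]
to be of type $(0,0)$. If $\tau'\in K_\bC$ satisfies $e+\tau'\in F^0\hat K_\bC$, then $R\simeq R^{\tau'}$. In particular, the twist can be chosen rational when the extension $\hat K$ of $\bQ$ by $K$ splits.

Set
\[
V=\gL_{2,o}\oplus\hat K,
\]
and let $N\subset M$ be the groups of $V$. Let $E=\End(\gL_2)$ be the algebra of flat endomorphisms.

\begin{lem}\label{lem-flat}
There exist a polarizable variation $P$ on $B$ and an $E$-linear surjection of variations $P\otimes\gL_{2,o}\to\gL_2$. The group $N$ acts on $\gL_{2,o}$ through $E$. Its action on the stalks of $\gL_2$ and on $K$ is induced by this action on $\gL_2$ and the trivial action on $\gL_1$.
\end{lem}

\begin{proof}
Let $P\subset\gL_{2,o}^\vee\otimes\gL_2$ consist of the $E$-linear maps. It is a subvariation because $E$ is a Hodge structure. By semisimplicity, it is spanned by parallel transports. The induced real polarization takes the value $\operatorname{tr}(q^{-1}p)\in\bQ$ on two parallel transports $p$ and $q$. So $P$ is polarizable, and evaluation is the required surjection.

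The stalk $P_o\subset\End(\gL_{2,o})$ is the monodromy algebra. Since it is polarizable, $N$ centralizes it, and so acts through $E$. The surjection splits as a map of local systems. Hence $K$ is a quotient of $H^1(B,L_1)\oplus(H^1(B,P)\otimes\gL_{2,o})$. The last assertion follows from Lemma~\ref{lem-goursat}.
\end{proof}

If $V$ is polarizable, then $\gL_2$ is polarizable and $\hat K$ splits. In that case $R$ is Moishezon by \eqref{eq-mult}.

\subsection{Tautological families}

Call a subalgebra $\bB\subset\End(V)$, possibly without unit, \emph{admissible} if it is a rational Hodge substructure and each $u\in\bB$ satisfies the following conditions:
\begin{itemize}
\item $u$ acts on $\gL_{2,o}$ by an element $u_\gL\in E$, which we extend by zero on $L_1$;
\item $u$ maps $\hat K$ into $K$, and acts on $K$ by the map induced by $u_\gL$.
\end{itemize}
By Lemma~\ref{lem-flat}, the associative algebra $\bA$ generated by $\Lie N$ is admissible. Note that $N\subset1+\bA$.

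In a small chart of $R$, the $\cG_2$-coordinate lifts to a function $x_\alpha$ with values in $\gL_{2,\bR}$ which is holomorphic modulo $F^0$. The differences $x_\alpha-x_\beta$ are flat. They define a class $\eps_2\in H^1(R,f^{-1}\gL_{2,\bR})$, and $e_2=\eps_2-f^*\tau_2$ is rational. For $u\in\bB_\bC$ put
\begin{equation}\label{eq-theta}
\vt_u=u_\gL\eps_2-f^*(u\eps)=u_\gL e_2-f^*(ue)\in H^1(R,f^{-1}L_\bC).
\end{equation}
The second expression shows that $u\mapsto\vt_u$ is defined over $\bQ$.

The \emph{tautological family} of $\bB$ is the regluing $R_t$ of $R$ by $\vt_{t-1}$, for $t\in1+\bB_\bC$ close to $1$.

\begin{lem}\label{lem-taut}
The space $R_t$ is obtained from the Hodge filtration $t^{-1}F$ on $\gL$ and a twist $\tau'$ with $e+\tau'\in t^{-1}F^0\hat K_\bC$. In particular, if $t=qm$ with $q\in 1+F^0\bB_\bC$ and $m\in1+\bB_\bR$ close to $1$, then $R_t$ is a standard model whose Hodge structure is $(V,m^{-1}hm)$.
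\end{lem}

\begin{proof}
Use charts with values in $W\times_B\fa_2$. The transitions of $R$ are translations by flat sections $\lambda_{\alpha\beta}$, whose $\gL_2$-components are $x_\alpha-x_\beta$. Those of $R_t$ are translations by $t\lambda_{\alpha\beta}-c_{\alpha\beta}$, where $c$ represents $(t-1)\eps$. Applying $t^{-1}$ identifies $R_t$ with the space defined by $t^{-1}F$ and the twist
\[
\tau'=\tau-t^{-1}(t-1)\eps=t^{-1}\eps-e.
\]
For the last assertion, note that $t^{-1}F=m^{-1}F$.
\end{proof}

Since $\bB_\bC=F^0\bB_\bC+\bB_\bR$, the map $(q,m)\mapsto qm$ is a submersion near $1$. The same holds inside $N(\bC)$. So a dense set of real parameters $m$ gives a dense set of complex parameters $t$.

\section{The Hodge theory of standard models}\label{sec-hodge}

The goal of this section is the following result.

\begin{pro}\label{pro-main}
Let $R$ be a standard model, and fix finitely many coherent ideals on $R$. Let $\fk\subset f^{-1}L_\bC$ be the subsheaf of vector fields preserving them. Then $\vt:\bA_\bC\to H^1(R,f^{-1}L_\bC)$ lifts to $H^1(R,\fk)$.
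\end{pro}

\subsection{Invariance of primary ideals}

\begin{Def}\label{def-frame}
A \emph{framing} of an irreducible subvariety $S\subset R$ consists of
\begin{enumerate}[label=\roman*)]
\item a resolution $\tilde S\to S$ and a factorization $\tilde S\xrightarrow{r}Y\xrightarrow{g}B$ of $f$, with $Y$ a projective manifold;
\item the complement $Y^\circ\subset Y$ of a simple normal crossing divisor, over which $g^{-1}L$ is a variation, and a smooth dense Zariski open set $S^\circ\subset S$ which $r$ maps submersively onto $Y^\circ$ with connected fibers;
\item a rational subvariation of mixed Hodge structure $\gL_S\subset g^{-1}L|_{Y^\circ}$.
\end{enumerate}
We require that each fiber of $S^\circ\to Y^\circ$ lie in an orbit of the connected subgroup $H_y\subset\cG_{g(y)}$ whose Lie algebra is spanned by $\gL_{S,y}$.
\end{Def}

\begin{pro}\label{pro-inv}
Let $Q$ be a primary coherent ideal on $R$ with irreducible zero set $S$. Then $S$ has a framing in which $\gL_S$ is the largest subvariation whose sections preserve $Q$.
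\end{pro}

\begin{proof}
In this proof ``almost all'' means outside a set of measure zero.

\smallskip
\noindent\textbf{Step 1:} \emph{Definition of $\gL_S$.}
Let $r:\tilde S\to Y$ be an algebraic reduction. Since $B$ is projective, we can arrange i) and ii).

A vector field defines a section of $\mathcal Hom(Q,\cO_R/Q)$, which vanishes exactly when the field preserves $Q$. As $Q$ is primary, the support of this section is a union of local branches of $S$. So the sections of $L$ preserving $Q$ form a local subsystem on $S^\circ$, and it descends to $Y^\circ$.

For almost all $y$, every rational mixed Hodge substructure of $L_{g(y)}$ is the stalk of a local subvariation. The largest one contained in our subsystem is therefore invariant under monodromy. It defines $\gL_S$.

\smallskip
\noindent\textbf{Step 2:} \emph{The germs of $Q$ along a fiber of $r$ are translates of each other.}
For $b\in B$, put $A_k=\cO_{B,b}/\fm_b^k$. The group $\cG(A_k)$ acts on the fiber of $R$ over $A_k$. It is an extension of the torus $\cG_{2,b}$ by the algebraic group
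\[
\Gamma_k=\cG_1(A_k)\times(\fm_b\fa_2/\fm_b^k\fa_2).
\]
The bundle $\fa_2$ is algebraic by GAGA. So the groups $\Gamma_k$ form a smooth algebraic group scheme over $B$ with connected fibers.

Let $x\in S$ and $b=f(x)$. Translate $x$ in a chart so that its $\cG_2$-coordinate becomes zero. Through the exponential map, the ideal $Q+\fm_b^k+\fm_x^l$ then defines a finite subscheme of the algebraic variety $W\times_B\fa_2$. This subscheme is well defined up to $\Gamma_k$. Locally on $S$, it can be chosen to give a meromorphic map to the relative Hilbert scheme.

Let $\mathcal H$ be the smallest $\Gamma_k$-invariant closed algebraic subset containing the images of these maps. It is irreducible. By Rosenlicht's theorem over the function field of $f(S)$, invariant rational functions separate the orbits in a dense invariant open subset of $\mathcal H$. A general point of $S$ maps to this open set, by minimality. The invariant functions pull back to global meromorphic functions on $S$, which are constant on the general fiber of $r$.

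Hence the following holds for almost all fibers $\Phi$ of $S^\circ\to Y^\circ$, and for $x,x'$ in a subset of $\Phi$ of full measure. For all $k$ and $l$, some element of $\cG(A_k)$ sends $x$ to $x'$ and sends $Q+\fm_b^k+\fm_x^l$ to $Q+\fm_b^k+\fm_{x'}^l$.

For fixed $k$, these elements form a decreasing sequence of non-empty algebraic subsets of one coset of $\Gamma_k$. So a single element works for all $l$. It sends the germ of $Q+\fm_b^k$ at $x$ to its germ at $x'$.

\smallskip
\noindent\textbf{Step 3:} \emph{Stabilizers.}
Let $S_b^0$ be the irreducible component of $S\cap f^{-1}(b)$ containing $\Phi$, and let $Q_k$ be the primary component of $Q+\fm_b^k$ along it. The elements found in Step~2 stabilize $Q_k$, because a primary ideal is determined by its germ at a smooth point of its support.

Let $T\subset\cG_{2,b}$ be the subtorus generated by the differences of the $\cG_2$-coordinates of points of $\Phi$. Let $\Sigma_k$ be the stabilizer of $Q_k$ in the preimage of $T$ in $\cG(A_k)$. It surjects onto $T$, since the differences from a subset of full measure already generate $T$.

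The subgroup $\Sigma_k\cap\Gamma_k$ is algebraic. Indeed, $\Gamma_k$ acts algebraically on the infinitesimal neighborhoods of the projective subspaces $W_b\times\{z\}$, for $z\in\cG_{2,b}$, and $Q_k$ is determined by its traces on them. Thus $\Sigma_k$ has finitely many components, and the kernel of $\Sigma_k\to\cG_b$ is a vector group.

The images of the identity components $\Sigma_k^0$ in $\cG_b$ decrease with $k$, so for large $k$ they equal a fixed group $H$. It is an extension of $T$ by an algebraic subgroup of $\cG_{1,b}$. Hence $\pi_1(H)_\bQ$ is a mixed Hodge substructure of $L_b$, and it spans $\Lie H$.

We have $\pi_1(\Sigma_k^0)=\pi_1(H)$. The kernel of the exponential map of $\cG(A_k)$ consists of the jets of sections of $L_\bZ$. So the flat vector fields in $\pi_1(H)$ have their jets in $\Lie\Sigma_k$, and they preserve $Q_k$ for all large $k$. At almost every point of $S_b^0$ we have $Q_k=Q+\fm_b^k$ for all $k$. By Krull's theorem these fields preserve $Q$ there. Therefore $\pi_1(H)_\bQ\subset\gL_S$.

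\smallskip
\noindent\textbf{Step 4:} \emph{Conclusion.}
Almost all of $\Phi$ lies in finitely many $H$-orbits. So on a set of positive measure, the tangent space of the fibers of $r$ is contained in the span of the vector fields in $\gL_S$. This is an analytic rank condition. After shrinking $S^\circ$ and $Y^\circ$, it holds everywhere and the span has constant rank. Each fiber is connected, so it lies in one orbit.
\end{proof}

\subsection{A lifting criterion}\label{ssec-lift}

For a framed subvariety $S$, put
\[
\gL_S^-=\gL_S\cap\gL_2,\qquad\gL_S^+=\mathrm{pr}_2(\gL_S).
\]
Both extend to subvariations of $g^{-1}\gL_2$ on $Y$. Consider the quotient of $g^*\cG_2^{\tau_2}$ by the subtori defined by $\gL_S^+$. The map from $\tilde S$ to this quotient is constant on the general fiber of $r$. It therefore factors through a meromorphic section over $Y$. This section is holomorphic, since tori contain no rational curves. In particular, $\eps_2$ modulo $\gL_S^+$ comes from $Y$.

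Fix finitely many framed subvarieties. Let $\fh$ be a real Hodge structure of weight $0$, and let $(a,c):\fh\to E_\bR\oplus K_\bR$ be a morphism of Hodge structures. Assume that
\begin{equation}\label{eq-pm}
a(u)\gL_{S,\bR}^+\subset\gL_{S,\bR}^-\quad\text{for all }u\in\fh\text{ and all }S.
\end{equation}
Put $\vt(u)=a(u)\eps_2+f^*c(u)$. By \eqref{eq-pm}, the restriction of $\vt(u)$ to $S^\circ$, taken modulo $\gL_S$, comes from a class
\[
\delta_S(u)\in H^1\big(Y^\circ,(L/\gL_S)_\bR\big).
\]

\begin{lem}\label{lem-crit}
Each $\delta_S$ is a morphism of real mixed Hodge structures. If all the $\delta_S$ vanish, then $\vt$ is represented by $f^{-1}L_\bC$-valued cocycles, linear in $u$, which take values in $\gL_{S,\bC}$ along $S^\circ$ for every $S$.
\end{lem}

\begin{proof}
We construct an extension of sheaves on $R$,
\[
0\to f^{-1}L_\bR\to\cE\to\fh\to0,
\]
with connecting map $\vt$ and with mixed Hodge structures on its stalks. It is the Baer sum of two extensions. The first is the pullback of a Hodge sheaf on $B$ with connecting map $c$, which exists by (H2).

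For the second, the class $\eps_2$ defines an extension of $\bR$ by $\gL_{2,\bR}$. It has local flat lifts $1_\alpha$ of $1$ with $1_\alpha-1_\beta=x_\alpha-x_\beta$. Let $F^0$ be spanned by $F^0\gL_2$ and $1_\alpha-x_\alpha$. This gives a variation of mixed Hodge structure pulled back from $\cG_2^{\tau_2}$. We tensor it with $\fh$ and push out by $a$.

Modulo $\gL_S^-$, the second extension depends only on $x_\alpha$ modulo $\gL_S^+$. So on $\tilde S$ it is pulled back from a variation on the projective manifold $Y$. Hence $\cE/\gL_S^-$ on $\tilde S$ is the pullback of a Hodge sheaf on $Y$.

Restrict this Hodge sheaf to $Y^\circ$ and divide by the image of $\gL_S$. The result is an extension of $\fh$ by $(L/\gL_S)_\bR$ with connecting map $\delta_S$, which proves the first assertion. Let $\cE_S$ be its direct image on $Y$.

Suppose that $\delta_S=0$. Let $x\in S$, and let $y\in Y$ be the image of a point of $\tilde S$ above $x$. We have morphisms of mixed Hodge structures
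\begin{equation}\label{eq-zigzag}
\cE_x\longrightarrow\cE_{S,y}\longleftarrow H^0(Y,\cE_S).
\end{equation}
Each of these three spaces surjects onto $\fh$ with a kernel of weights $\le-1$. The summand $\bigoplus_{p+q=0}I^{p,q}$ of Deligne's bigrading therefore gives a canonical section over $\fh_\bC$ in each of them, and the maps \eqref{eq-zigzag} respect these sections.

Denote the sections on the left and on the right by $s_x$ and $s_S$. The section $s_x$ is defined for every $x\in R$, and does not depend on $S$. Extend it to a section of $\cE$ on a neighborhood $U_x$ of $x$.

By \eqref{eq-zigzag}, $s_x$ induces $s_S$ near every point of $\tilde S$ above $x$. Since $\tilde S\to S$ is proper, we can shrink $U_x$ so that $s_x\equiv s_S$ modulo $\gL_S$ on $U_x\cap S^\circ$, for every $S$. The cocycle $(s_x-s_{x'})$ then has the required property.
\end{proof}

\subsection{Vanishing along a framed subvariety}

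\begin{pro}\label{pro-van}
Let $S$ be a framed subvariety. Take $\fh=\bA_\bR$ and $(a,c)(u)=(u_\gL,-u\eps)$. Then \eqref{eq-pm} holds and $\delta_S=0$.
\end{pro}

\begin{proof}
The map $(a,c)$ is a morphism of Hodge structures because $\eps$ is of type $(0,0)$. The quotient $\gL_S^+/\gL_S^-$ is isomorphic to a pure subquotient of $g^{-1}L_1$, so it is polarizable. Thus $N$ acts trivially on it, which gives \eqref{eq-pm}. We may assume that $\dim Y>0$.

Let $\gL'$ be the quotient of $L/\gL_S$ by its part of weight $-2$. It is a torus variation on $Y^\circ$. Its family of tori $\cG'$ is the quotient of $g^*\cG$ by the groups $H_y$ and the toric parts.

\smallskip
\noindent\textbf{Step 1:} \emph{A Hodge class on a curve.}
Choose a smooth curve $C^\circ\to Y^\circ$ whose fundamental group has image of finite index. Restriction to $C^\circ$ is then injective on $H^1(\,\cdot\,,\gL')$. Let $C$ be the smooth compactification. We may shrink $C^\circ$ and pass to finite covers, so we assume that all local monodromies are unipotent.

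For $y\in C^\circ$, the $W$-coordinates of the points of $S^\circ$ above $y$ lie in one $\cG_1$-orbit, which is independent of the chart. The union of these orbits is constructible in $C\times W$, by the theorems of Remmert and Chow. After a finite cover it has an algebraic section $w$.

In the $i$-th chart over $B$, write a point of $S^\circ$ above $y$ as $(\gamma_iw(y),z_i)$. The stabilizer of $w(y)$ is affine, so its image in the torus $\cG'_y$ is finite. Hence a fixed multiple $d$ of the image of $(\gamma_i,z_i)$ in $\cG'_y$ depends only on $y$. This gives holomorphic sections $\sigma_i$ of $\cG'$ with $\sigma_i-\sigma_j=\exp(d\tau_{ij})$.

Near a point of $C\setminus C^\circ$, lift a ramified disc to $\tilde S$, with the punctured disc mapping to $S^\circ$. Along it, $z_i$ is holomorphic. The $W$-coordinate and $w$ are two points of one orbit over the field of convergent Laurent series. After a further ramification, $\gamma_i$ can be chosen to be a point of $\cG_1$ over this field. A multiple of its image in the abelian quotient extends to the identity component of the N\'eron model.

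Take the trace back to $C$ and increase $d$. Then locally on all of $C$ we can write $\sigma_i=\exp(ds_i)$, where $s_i$ is a holomorphic section of the bundle $\fa'$ attached to $\gL'$ by (H1). We have
\[
s_i-s_j=\tau_{ij}+\kappa_{ij},\qquad\kappa_{ij}\in j_*\gL'.
\]

Put $K'=H^1(C,j_*\gL')$. Let $\kappa\in K'$ be the class of $(\kappa_{ij})$, and let $\bar\tau\in K'_\bR$ be the image of $\tau$. The real class $\bar\tau+\kappa$ vanishes in $H^1(C,\fa')$, so it is of type $(0,0)$ by (H1). By construction, its image in $H^1(C^\circ,(\gL_2/\gL_S^+)_\bR)$ is the class induced by $\eps_2$.

\smallskip
\noindent\textbf{Step 2:} \emph{Vanishing in weight $-1$.}
Extend $K\to K'$ to $\rho:\hat K\to K'$ by $\rho(e)=\kappa$. Since $\rho(\eps)=\bar\tau+\kappa$, this is a morphism of rational Hodge structures.

The variation $\gL'$ is a quotient of the sum of a polarizable variation and $P\otimes\gL_{2,o}$. As in Lemma~\ref{lem-flat}, $N$ therefore acts on $K'$ through its action on $\gL'$, and $\rho$ is equivariant. Thus
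\[
\rho(u\eps)=u_\gL(\bar\tau+\kappa)\quad\text{for all }u\in\bA.
\]
On $\gL'$, the map $u_\gL$ factors through $\gL_2/\gL_S^+$. So the right-hand side restricts on $C^\circ$ to the image of $u_\gL\eps_2$. Hence $\delta_S(u)$ maps to zero in $H^1(Y^\circ,\gL'_\bR)$.

\smallskip
\noindent\textbf{Step 3:} \emph{Vanishing in weight $-2$.}
By Step~2, $\delta_S$ takes values in the image of the first cohomology of the weight $-2$ part of $L/\gL_S$. That part has finite monodromy and type $(-1,-1)$, so the weight $0$ piece of its first cohomology is of type $(0,0)$. The kernel of $\delta_S$ is rational by \eqref{eq-theta}. Hence $M$ acts trivially on $\bA/\ker\delta_S$, and $\delta_S$ vanishes on $[\Lie M,\bA]$.

Next, $\vt_{uv}=u_\gL\vt_v$, and the action of $u_\gL$ on $L/\gL_S$ factors through $\gL'$. So $\delta_S$ also vanishes on the span $\bA^2$ of the products.

It remains to see that $\Lie N\subset\bA^2+[\Lie M,\bA]$. This Lie algebra is spanned by semisimple elements and by the Lie algebra $\mathfrak u$ of the unipotent radical of $M$. A semisimple element $n$ lies in $n^2\bQ[n]\subset\bA^2$. Moreover $\mathfrak u=[\Lie M,\mathfrak u]$, since otherwise $M$ would have a non-trivial unipotent quotient, in which $h$ would be trivial.
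\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-main}]
Write each ideal as a finite intersection of primary coherent ideals \cite{Si}, and frame their zero sets by Proposition~\ref{pro-inv}. By Proposition~\ref{pro-van} and Lemma~\ref{lem-crit}, $\vt$ is represented by cocycles with values in $\gL_{S,\bC}$ along each $S^\circ$. These vector fields preserve each primary ideal on a dense subset of its zero set, hence everywhere.
\end{proof}

\section{Deformations of manifolds of torus type}\label{sec-proofs}

Let $X$ be of torus type, and take $G$, $R$, $\tX$, $S_0$ and $\gL^X$ as in Proposition~\ref{pro-model}. Let $I_0$ be the ideal of $S_0$. By Hironaka's flattening theorem \cite{Hi}, there is an ideal $I_1\supsetneq I_0$ such that the normalization in $\tX$ of the blow-up of $S_0$ along $I_1$ maps holomorphically to $\tX$. By Lemma~\ref{lem-lift}, vertical vector fields preserving $I_0$ and $I_1$ lift to $\tX$.

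The group $G$ acts by isomorphisms of Hodge structures on $\hat K$ and between the stalks of $\gL_2$. By Lemma~\ref{lem-goursat}, it commutes with $\bA$. Thus the classes $\vt_u$ are $G$-invariant. For the same reason, $N$ preserves $\gL^X$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Proposition~\ref{pro-main} to $I_0$ and the $G$-translates of $I_1$. Average the cocycles over $G$ and lift them to $\tX$. Regluing gives an equivariant deformation $\tX_t\to R_t$ over the tautological family of $\bA$. We restrict it to a neighborhood of $1$ in $N(\bC)$.

The variety $\tX/G$ has rational singularities. By \cite[Theorem 2.1]{Ra}, its deformation induces a deformation $X_t$ of $X$, together with bimeromorphic morphisms $\tX_t/G\to X_t$.

By Lemmas~\ref{lem-unit} and~\ref{lem-taut}, for a dense set of $t$ the space $R_t$ is a standard model whose Hodge structure is of unit type. Fix such a $t$, and let $N'\subset N$ be the corresponding torus. The Hodge group is reductive, so $\hat K$ splits, and we may take the twist of $R_t$ to be rational.

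Over $B^\circ$, the deformation of $S_0$ is still a torsor under the subtori defined by $\gL^X$, because these vector fields span its vertical tangent spaces. So the Stein factorization of $\tX_t\to R_t$ is a family of tori over $B^\circ$. We work on this family.

Decompose $\gL=\gL^{\rm fix}\oplus\gL^{\rm mov}$ into the invariants of $N'$ and the sum of the other weight spaces. Then $\gL^{\rm mov}\subset\gL_2$, and $\gL^{\rm fix}$ is polarizable by Lemma~\ref{lem-flat}. Let $T\to B$ be the family of subtori of the fibers of $\tX_t$ defined by $\gL^X\cap\gL^{\rm mov}$. The group $N'$ acts trivially on the homology of any algebraic quotient of $T_b$. So there is no non-zero such quotient, and $T_b$ has algebraic dimension zero.

Compose $\tX_t\to R_t$ with \eqref{eq-mult} and with the projection to the factor defined by $\gL^{\rm fix}$. This is a meromorphic map to a projective variety, whose general fibers are finite unions of $T$-cosets. These cosets are therefore the general fibers of the algebraic reduction of $\tX_t$.

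Projecting instead onto $T$ gives a meromorphic map $\chi:\tX_t\dto T$ over $B$ and an integer $d>0$ with
\[
\chi(x+z)=\chi(x)+dz\quad\text{for }z\in T.
\]
Summing over $G$, we may assume that $\chi$ is equivariant.

Arithmetic subgroups are Zariski dense in $N'$. So each non-trivial weight of $N'$ takes root-of-unity values only on a subgroup of infinite index of such a group. Hence we can choose $\gamma\in N'(\bQ)$ which preserves the lattice of $T$, is congruent to $1$ modulo $d$ on it, and has no root of unity as an eigenvalue on it. Define
\[
\varphi(x)=x+\frac{\gamma-1}{d}\,\chi(x).
\]

This map is $G$-equivariant. It preserves each $T$-coset and acts on it as an affine map with linear part $\gamma$. Since $\gamma-1$ is an isogeny, this affine map has a fixed point, so it is conjugate to $\gamma$.

The family $T$ acts holomorphically on $R_t$, so the composition of $\varphi$ with $\tX_t\to R_t$ is meromorphic. The latter map is generically finite, so $\varphi$ is meromorphic. Its inverse is obtained in the same way from $\gamma^{-1}$. Passing to the quotient by $G$ proves the theorem.
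\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\noindent\textbf{Step 1:} \emph{The doubled model.}
Choose $m\in N(\bR)$ such that $h'=m^{-1}hm$ is of unit type, with torus $N'$. Let $\bF\subset\bA$ be the algebra generated by $\Lie N'$, and let $p$ be its unit. There is a rational lift $e'\in e+K$ which is a Hodge class for $h'$, and $\bF e'=0$. So $\bF$ acts faithfully on $p\gL_{2,o}$. Let $\iota\in\bF_\bR$ be given by Lemma~\ref{lem-double} for this Hodge structure.

On $\iota\gL_{2,\bR}$ the complex structure $h'(i)$ is given by an element of $\bF_\bR$ at the point $o$. The same then holds at every point, because the eigenspaces of $\bF$ have constant Hodge numbers. So this complex structure is flat.

Let $\gL''$ be the local system $p\gL_2$ with the Hodge structure $h''$ obtained from $h'$ by reversing the complex structure on $\iota\gL_{2,\bR}$. Reversing the sign of the polarization on this summand shows that $\gL''$ is a torus variation. Let $\cG''$ be its family of tori, taken with a $G$-stable lattice.

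Then $R^+=R\times_B\cG''$ is a standard model, with Hodge structure $V^+=(V\oplus pV,\,h\oplus h'')$. We identify $R$ with its zero section. Put
\[
\bB=\begin{pmatrix}\bA&\bA p\\ p\bA&p\bA p\end{pmatrix}\subset\End(V^+).
\]
Each $h''(z)$ is the restriction to $pV_\bR$ of an element of $h(z)(1+\bA_\bR)$. So $\bB$ is a Hodge substructure, and it is admissible. The classes $\vt_u$ for $u\in\bB$ are $G$-invariant.

\smallskip
\noindent\textbf{Step 2:} \emph{Moishezon members are dense in the tautological family of $\bB$.}
Conjugation by $\operatorname{diag}(m,1)$ turns $h\oplus h''$ into $h'\oplus h''$. On the two copies of $\iota\gL_{2,o}\otimes\bR$, the complex structure is now $\operatorname{diag}(J,-J)$ with $J\in\iota\bF_\bR$. In $GL_2(\iota\bF_\bR)$, this matrix is conjugate to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

After this second conjugation, $\gL_{2,o}\oplus\gL''_o$ is polarizable by Lemma~\ref{lem-double}. By Lemma~\ref{lem-flat}, so is $K\oplus pK$. The class $e'$ remains a Hodge class. Hence there is an invertible $m_0\in1+\bB_\bR$ such that $m_0^{-1}(h\oplus h'')m_0$ is polarizable.

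The same holds for $m_0q$ whenever $q\in1+\bB$ is rational and invertible, since the two Hodge structures are then isomorphic over $\bQ$. These elements $m_0q$ are dense in $1+\bB_\bR$. By Lemma~\ref{lem-taut}, $R_t^+$ is Moishezon for a dense set of $t$.

\smallskip
\noindent\textbf{Step 3:} \emph{Extending ideals from $R$ to $R^+$.}
Let $Q$ be a primary ideal on $R$, with zero set $S$ framed by Proposition~\ref{pro-inv}. By \eqref{eq-pm}, $\gL_S^-$ is stable under $\bA$, and $p\gL_S^+=p\gL_S^-$. So $\gL_S''=p\gL_S^-$ is a subvariation of $g^{-1}\gL''$. Let $T_S\to Y$ be its family of subtori.

Let $S^+\subset R^+$ be the image of $\tilde S\times_YT_S$. It is framed by the same $Y$ and by $\gL_S\oplus\gL_S''$.

We check the hypotheses of Lemma~\ref{lem-crit} for $\fh=\bB_\bR$. Condition \eqref{eq-pm} follows from the same condition for $\bA$. Let $\eps''$ be the class of the $\cG''$-coordinate. For $u=(u_{kl})\in\bB$ we have
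\[
\vt_u=\big(\vt_{u_{11}}+u_{12}\eps'',\ \vt_{u_{21}}+u_{22}\eps''\big).
\]
On $S^+$ the class $\eps''$ vanishes modulo $\gL_S''$. The classes $\vt_{u_{11}}$ and $\vt_{u_{21}}=p\vt_{u_{21}}$ vanish modulo $\gL_S$ and $\gL_S''$ respectively, by Proposition~\ref{pro-van}. Thus $\delta_{S^+}=0$.

Choose $n$ with $I_S^n\subset Q$. Let $Q^+$ be the primary component along $S^+$ of $Q\cO_{R^+}+I_{S^+}^n$. It is preserved by $\gL_S\oplus\gL_S''$.

The restriction of $Q^+$ to $R$ contains $Q$. Over $S^\circ$, the embedded components that we removed are $T_S$-invariant, so they miss the general point of $S$. The restriction therefore equals $Q$ at this point. Since $Q$ is primary, it equals $Q$ everywhere.

For an ideal $I=\bigcap Q$ on $R$, put $I^+=\bigcap Q^+$. Then $I^+$ restricts to $I$. It is invariant under the involution $s=(\mathrm{id},-1)$ of $R^+$.

\smallskip
\noindent\textbf{Step 4:} \emph{Construction of $X^+$.}
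For $Q=I_0$ we have $\gL_S=\gL^X$. So $S_0^+=S_0\times_BT''$ for a family of subtori $T''\subset\cG''$.

The image $W_0$ of $S_0$ in $W^{\tau_1}$ is dominated by $\tX$, so it lies in the Fujiki class. Choose an ideal on $W^{\tau_1}$, non-zero on $W_0$, whose blow-up in $W_0$ is K\"ahler. Pull it back to an ideal $I_2$ on $R$, together with its primary decomposition. The primary components are preserved by all of $\gL_2$, so $I_2^+=I_2\cO_{R^+}$.

Blow up $S_0^+$ along the product of the $G$-translates of $I_1^+$ and $I_2^+$. Let $\tX^+$ be the normalization of this blow-up in $\tX\times_BT''$. It is projective over a subspace of the product of the blow-up of $W_0$ with $\cG_2^{\tau_2}\times_B\cG''$, so it is K\"ahler. Let $X^+$ be the functorial resolution of $\tX^+/G$. It is a compact K\"ahler manifold on which $s$ acts.

Let $X'\subset X^+$ be the strict transform of $(\tX\times0)/G$. At a general point of $\tX\times0$, all the modifications are isomorphisms and $G$ acts freely. So $X'$ is an irreducible component of the fixed locus of $s$. That locus is smooth, so $X'$ is a smooth connected component of it. Since $I_1^+$ restricts to $I_1$, the choice of $I_1$ gives bimeromorphic morphisms $X'\to\tX/G\to X$.

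Finally, apply Lemma~\ref{lem-crit} and Step~3 to the primary components of $I_0^+$ and of the $G$-translates of $I_1^+$ and $I_2^+$. The classes $\vt_u$, for $u\in\bB_\bC$, are then represented by $G$-invariant cocycles preserving all these ideals. By Lemma~\ref{lem-lift}, the cocycles lift to $\tX^+$. They descend to $\tX^+/G$ and lift to $X^+$.

In the resulting deformation, $X_t^+$ is bimeromorphic to the quotient by $G$ of a generically finite cover of a subvariety of $R_t^+$. By Step~2 it is Moishezon for a dense set of $t$. It is K\"ahler for $t$ close to $1$, so these members are projective. This is an algebraic approximation of $X^+$.
\end{proof}

\end{document}
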